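\documentclass[11pt,reqno]{amsart}
\usepackage{amsthm,amssymb,amsmath}
\usepackage[T1]{fontenc}
\usepackage{lmodern}

\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{\sc Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbf E}
\newcommand{\Pb}{\mathbf P}
\newcommand{\dv}{{\rm div\,}}
\newcommand{\one}{\mathbf 1}
\newcommand{\loc}{{\rm loc}}

\begin{document}

\title[Propagation of chaos with Morrey interactions]{Propagation of chaos with Morrey interactions: the sharp threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove propagation of chaos for $N$ Brownian particles whose interaction kernel is only assumed to be dominated by a function in the scaling-critical Morrey class, with exponent $q>1$ arbitrarily close to $1$. The kernel needs no structure and no smallness. Its Morrey norm may even grow like $cN$, provided that its $L^q$ norm stays bounded. The convergence holds in total variation for as long as the solution of the McKean-Vlasov equation is bounded. For bounded Morrey norm it has the optimal rate $1/N$. The threshold is sharp: with a large constant in place of $c$, propagation of chaos can fail.
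\end{abstract}

\keywords{Particle systems, propagation of chaos, singular drifts, Morrey class, Krylov estimates}

\subjclass[2020]{60H10, 60K35 (primary), 35Q84 (secondary)}

\maketitle

\section{Introduction}

\textbf{1.~}This paper is about the limit $N\to\infty$ in the particle system
\begin{equation}
\label{ps}
X^i_t=X^i_0+\frac1N\sum_{j\ne i}\int_0^tK(s,X^i_s,X^j_s)ds+\sqrt2B^i_t,\quad 1\le i\le N,
\end{equation}
in $\R^d$, $d\ge2$. The $B^i$ are independent Brownian motions, and the $X^i_0$ are independent with density $f_0$. Propagation of chaos means that the law $F_n(t)$ of $(X^1_t,\dots,X^n_t)$ approaches $f_t^{\otimes n}$, where
\begin{equation}
\label{mv}
\partial_tf=\Delta f-\dv(f\,K_tf),\qquad K_tf(x):=\int K(t,x,y)f_t(y)dy.
\end{equation}
We ask which conditions on the size of $K$ alone guarantee this.

For a single SDE, the corresponding question leads to the Morrey class $M_q$, defined by finiteness of
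$$
\|k\|_{M_q}:=\sup_{\varrho>0,\,x\in\R^d}\varrho\biggl(\frac1{|B(x,\varrho)|}\int_{B(x,\varrho)}|k|^q\biggr)^{\frac1q}.
$$
Kinzebulatov \cite{Ki} proved weak existence and conditional uniqueness for drifts of small norm in the parabolic version of this class, for any $q>1$. Smallness is needed, since a strong attracting drift of Hardy type destroys existence \cite{BFGM}. If \eqref{ps} is treated as one equation in $\R^{dN}$, the admissible norm degenerates with $N$. For the planar Keller-Segel kernel, Kinzebulatov and Vafadar \cite{KV} need in this way an attraction parameter of order $N^{-4}$. Conditions independent of $N$ were found in \cite{Ki2,KV} for form-bounded kernels, which are locally square integrable.

The results on propagation of chaos with singular $K$ fall roughly into three groups. The first uses the structure of $K$. Jabin and Wang \cite{JW} assume $K,\dv K\in W^{-1,\infty}$; see S.\,Wang \cite{W} for optimal rates at high temperature. Serfaty \cite{S} treats repulsive Coulomb and Riesz flows. Attractive logarithmic potentials are studied by Fournier-Jourdain \cite{FJ}, Bresch-Jabin-Wang \cite{BJW} and Tardy \cite{T}. The second group allows general kernels with enough integrability. Lacker \cite{L} found the optimal rate under an exponential integrability condition. Subcritical Lebesgue classes are covered in \cite{HRZ,CRT}. The methods of Bresch-Duerinckx-Jabin \cite{BDJ} and Duerinckx-Jabin \cite{DJ} rest on $L^2$ bounds for the kernel or its divergence. The third group regularizes $K$ at a scale above the interparticle distance $N^{-1/d}$, see e.g.\,\cite{CP,ORT,CGH}.

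We show that the right hypothesis is the Morrey smallness condition, imposed not on $K$ but on the force $K/N$ between two particles. Here is a short version of Theorems \ref{thm1} and \ref{thm2}.

\begin{theorem*}
Let $1<q<2$. Suppose that $|K(t,x,y)|\le k_0(x-y)+{\rm const}$, where $k_0$ is supported in the unit ball. The kernel may depend on $N$, but $\|k_0\|_{L^q}$ stays bounded. Let $f$ be a bounded solution to \eqref{mv} on $[0,T]$ with finite first moment. There are constants $c,C_*,\varepsilon>0$, depending only on $d$ and $q$, such that:

{\rm(\textit{i})} If $\|k_0\|_{M_q}\le cN$, then, in total variation,
$$
\sup_{t\le T}\|F_n(t)-f_t^{\otimes n}\|_1\le C\min\Bigl\{\frac{1+\|k_0\|_{M_q}}N,\,N^{-\varepsilon}\Bigr\}.
$$

{\rm(\textit{ii})} If only $\|k_0\|_{M_q}\le C_*N$, then propagation of chaos can fail, even in the weak topology.
\end{theorem*}

For unbounded $K$, the system is solved outside an event of probability $O(1/N)$, see Corollary \ref{cor1}. Assertion (\textit{i}) covers the following examples.

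\smallskip

1) Any fixed kernel with $k_0\in M_q$, however large its norm. The rate is then $1/N$. This includes $|K|\le{\rm const}\,|x-y|^{-1}$, with arbitrary direction and time dependence, and all $k_0$ in weak $L^d$.

\smallskip

2) Kernels that are not in $L^2_{\loc}$. For instance, $k_0$ can be the inverse distance to a subspace of codimension two. Given $q_1>1$, one can take $k_0\in M_q\setminus L^{q_1}_{\loc}$ with $q<q_1$. For such kernels the Girsanov transform is unavailable, and $\dv K$ is only a distribution.

\smallskip

3) Supercritical kernels of size $|x-y|^{-s}$, $1<s<d$, cut off at distance $\varrho$. For $q<d/s$ the $L^q$ norm is bounded, and the Morrey norm is of order $\varrho^{1-s}$. So $\varrho$ can be a constant multiple of $N^{-1/(s-1)}$, which is far below $N^{-1/d}$.

\medskip

\textbf{2.~}The proof runs up to a stopping time $\tau$. Before $\tau$, the field $k_0*\mu_t$ created by the empirical measure $\mu_t$ is the sum of a bounded field and a field of small Morrey norm. This is the form of the hypothesis on the drift in \cite{Ki}. It is the field, not the kernel, that has to be small. We then show that $\tau=T$ with high probability, by treating small and large scales differently.

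At small scales, we prove a Krylov-type bound with exponent close to $1$ for It\^o processes whose drift is small at every scale (Proposition \ref{prop1}). Applied to a bounded number of particles, it shows that they do not gather at the singularities of the kernel. No constant depends on the dimension $dN$.

At large scales, we test powers of $\mu_t-f_t$ against solutions of a backward hierarchy. The hierarchy can be stopped at a fixed level, because each level gains a power of $N$ (Proposition \ref{prop2}).

Several ingredients come from earlier work. Passing to an $A_1$ majorant goes back to Chiarenza and Frasca \cite{CF} and is used in \cite{Ki}. Conditions like \eqref{small} below are central in Krylov's work, see \cite{Kr2}. The off-diagonal powers of $\mu_t-f_t$ are the correlation errors of \cite{PPS}. Backward hierarchies appear in \cite{BDJ}, and expansions of functionals of the limiting flow in \cite{CST}. Random colouring is a standard decoupling device \cite{dG}.

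\subsection*{Notations}
We write $P_s=e^{s\Delta}$ for the heat semigroup in any dimension, $G_s$ for its kernel, and $B(R):=B(0,R)$. For a measure $\lambda$, put $\langle\psi,\lambda\rangle:=\int\psi\,d\lambda$, and let $\|\lambda\|_1$ be its total variation. We write $\E_t$ for the conditional expectation given the past up to time $t$, and $\mu_t:=\frac1N\sum_i\delta_{X^i_t}$.

A function $w>0$ on $\R^D$ is called a \textit{weight} if $P_sw\le C_ww$ for all $s>0$. The semigroup property and the bound $|\nabla G_s|\le Cs^{-1/2}G_{2s}$ give
\begin{equation}
\label{W}
P_{s'}w\le C_0P_sw\quad(s'\ge s/2),\qquad P_sw(z+z')\le e^{C_0|z'|/\sqrt s}P_sw(z),
\end{equation}
with $C_0=C_0(D,C_w)$.

We use Khasminskii's lemma in the following form. If $g\ge0$ is progressively measurable and $\E_t\int_t^{t_1}g\le a$ for all $t\in[t_0,t_1]$, then $\E_{t_0}(\int_{t_0}^{t_1}g)^j\le j!\,a^j$ for all $j\ge1$.

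\section{Main results}

\textbf{1.~}Fix $1<q<2$, $T>0$, $\Gamma\ge1$ and $0<\varepsilon<\min\{q-1,\frac1{4d}\}$. The kernel is a Borel function that satisfies, for some $A\ge1$ and some $k_0\ge0$ vanishing outside $B(1)$,
\begin{equation}
\label{H}
\tag{H}
|K(t,x,y)|\le k_0(x-y)+\Gamma,\qquad\|k_0\|_{L^q}\le\Gamma,\qquad\|k_0\|_{M_q}\le A.
\end{equation}

To accommodate cutoffs, we let the limiting equation have its own kernel $\bar K$. Thus, $f\in C([0,T],L^1(\R^d))$ is a family of probability densities that solves \eqref{mv} in the sense of distributions with $\bar K$ in place of $K$, and
\begin{equation}
\label{F}
\tag{F}
\begin{gathered}
\|f_t\|_\infty\le\Gamma,\qquad\int|x|f_t(x)dx\le\Gamma\qquad(0\le t\le T),\\
\mathsf e:=\sup_{t\le T}\iint|K-\bar K|(t,x,y)f_t(x)f_t(y)dxdy\le N^{-\varepsilon}.
\end{gathered}
\end{equation}
If $\bar K=K$, then $\mathsf e=0$. In that case \eqref{F} holds with some $\Gamma$ on every compact subinterval of the maximal interval of existence of a bounded solution with finite first moment.

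When $K$ is bounded, \eqref{ps} has a unique solution, and this solution is exchangeable.

\begin{theorem}
\label{thm1}
There exists $c=c(d,q,\varepsilon)>0$ with the following property. Let $K$ be bounded, and let \eqref{H}, \eqref{F} hold with
$$A\le cN.$$
Then, for every $n\le N$,
\begin{equation}
\label{main}
\sup_{t\le T}\|F_n(t)-f_t^{\otimes n}\|_1\le C\Bigl(\min\Bigl\{\frac AN,N^{-\varepsilon}\Bigr\}+\mathsf e\Bigr).
\end{equation}
The constant $C$ depends only on $d,q,\varepsilon,\Gamma,T,n$. In particular, it does not depend on $A$ or on $\sup|K|$.
\end{theorem}

For unbounded kernels of large norm, a solution need not exist with probability one. We have the following.

\begin{corollary}
\label{cor1}
Let \eqref{H}, \eqref{F} hold with $A\le cN$ and $\bar K=K$, where $K$ may be unbounded. Then, on some filtered probability space, there are Brownian motions $B^i$, a continuous adapted process $X$ and a stopping time $\zeta\le T$ such that \eqref{ps} holds on $[0,\zeta]$ with absolutely convergent integrals, $\Pb(\zeta<T)\le C/N$, and the marginals of $X$ satisfy \eqref{main}.
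\end{corollary}

\textbf{2.~}The constant $c$ cannot be replaced by an arbitrary one.

\begin{theorem}
\label{thm2}
There exist $C_*=C_*(d,q)$, constants $\Gamma,T$, a density $f_0$ and, for all large $N$, bounded kernels $K=K_N$ such that:

{\rm(\textit{i})} \eqref{H} holds with $A=C_*N$, and $\|k_0\|_{L^q}\to0$;

{\rm(\textit{ii})} \eqref{F} holds with $\bar K=0$, $f_t=P_tf_0$;

{\rm(\textit{iii})} $F_1(T)$ does not converge weakly to $f_T$.
\end{theorem}

\subsection{Key bound}
Let $Y_t=Y_0+\int_0^t\beta_vdv+\sqrt2B_t$ be an It\^o process in $\R^D$ with bounded drift $\beta$. Suppose that
\begin{equation}
\label{small}
\E_t\int_t^{t+u}|\beta_v|dv\le\theta\sqrt u\qquad\text{for all }t\ge0,\ 0<u\le h.
\end{equation}

\begin{proposition}
\label{prop1}
Let $w$ be a bounded weight and $0<\alpha<1$. There exist $\theta_0,C_0>0$, depending only on $D,C_w,\alpha$, such that if $\theta\le\theta_0$, then for all $t\ge0$, $s>0$ and $0<u\le h$,
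\begin{align}
\E_tP_sw(Y_{t+u})&\le C_0(1+u/s)^{C_0\theta}P_{s+u}w(Y_t),\label{cmp}\\
\E_t\int_t^{t+u}w^\alpha(Y_v)dv&\le C_0u\biggl(\frac1u\int_0^uP_sw(Y_t)ds\biggr)^\alpha.\label{kry}
\end{align}
\end{proposition}

\subsection{Some remarks}

\begin{remark}
The rate $1/N$ is attained already by a nonzero constant kernel, for which the drift of a particle is $(1-\frac1N)K$. We do not claim that the rate in \eqref{main} is optimal when $A$ grows with $N$. Applying \eqref{main} with $n=1,2$ gives the same bound for $\E|\langle\varphi,\mu_t-f_t\rangle|^2$, uniformly in $|\varphi|\le1$.
\end{remark}

\begin{remark}
The kernel may depend on time in any measurable way, but its majorant $k_0$ may not. We do not treat majorants in the full parabolic class of \cite{Ki}. Nor does Corollary \ref{cor1} assert uniqueness at fixed $N$: it applies to the solutions obtained by truncating $K$.
\end{remark}

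\section{Proof of Proposition \ref{prop1}}

In this section $C_0$ depends only on $D,C_w,\alpha$ and may change from line to line.

First let $u\le\min\{s,h\}$. Put $Z:=\int_t^{t+u}|\beta_v|dv$ and $B^*:=\sqrt2\sup_{v\le u}|B_{t+v}-B_t|$. By Khasminskii's lemma, $\E_tZ^j\le j!(\theta\sqrt s)^j$. So, if $\theta_0$ is small,
$$\E_t\bigl[Ze^{C_0(Z+B^*)/\sqrt s}\bigr]\le C_0\theta\sqrt s.$$
Together with \eqref{W}, this gives
\begin{equation}
\label{block}
\E_t\int_t^{t+u}|\beta_v|P_sw(Y_v)dv\le C_0\theta\sqrt s\,P_sw(Y_t)
\end{equation}
and
$$
\E_t\bigl|P_sw(Y_{t+u})-P_sw\bigl(Y_t+\sqrt2(B_{t+u}-B_t)\bigr)\bigr|\le C_0\theta P_sw(Y_t).
$$
Since $P_sw\le C_0P_{s+u}w$, we obtain $\E_tP_sw(Y_{t+u})\le(1+C_0\theta)P_{s+u}w(Y_t)$. For a general $u\le h$, go back in time by steps of length $s,2s,4s,\dots$, the last one possibly shorter. There are at most $1+\log_2(1+u/s)$ steps, and \eqref{cmp} follows.

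We turn to \eqref{kry}. Take $t=0$, write $\E$ for $\E_0$, and put
$$g:=w^\alpha,\qquad J:=\frac1u\int_0^uP_vw(Y_0)dv.$$
For $s=2^{-l}u$, $l\ge0$, let $\phi:=\int_{s/2}^sP_vg\,dv$. Jensen's inequality and \eqref{W} give
$$
\Delta\phi=P_sg-P_{s/2}g,\qquad0\le\phi\le C_0s(P_sw)^\alpha,\qquad|\nabla\phi|\le C_0\sqrt s(P_sw)^\alpha.
$$
By It\^o's formula,
\begin{equation}
\label{tele}
\E\int_0^u(P_{s/2}g-P_sg)(Y_v)dv\le C_0s(P_sw(Y_0))^\alpha+C_0\sqrt s\,\E\int_0^u|\beta_v|(P_sw(Y_v))^\alpha dv.
\end{equation}
By \eqref{W}, $sP_sw(Y_0)\le C_0uJ$. So the first term on the right is at most $C_0u(s/u)^{1-\alpha}J^\alpha$.

For the second term, divide $[0,u]$ into intervals of length $s$. By \eqref{block}, \eqref{cmp} and \eqref{W},
$$
\E\int_0^u|\beta_v|P_sw(Y_v)dv\le C_0\sqrt s\Bigl(\frac us\Bigr)^{C_0\theta}\sum_{i=1}^{u/s}P_{is}w(Y_0)\le C_0\Bigl(\frac us\Bigr)^{C_0\theta}\frac{uJ}{\sqrt s}.
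$$
Also $\E\int_0^u|\beta_v|dv\le\sqrt u$. H\"older's inequality for the measure $|\beta_v|dv\,d\Pb$ therefore bounds the second term in \eqref{tele} by
$$C_0u(s/u)^{\frac{1-\alpha}2-C_0\theta}J^\alpha.$$
If $\theta_0$ is small, both bounds are summable in $l$.

Finally, $\E\int_0^uP_ug(Y_v)dv\le C_0uJ^\alpha$ by Jensen's inequality, \eqref{cmp} and \eqref{W}. The conditional law of $Y_v$, $v>0$, has a density, because $\beta$ is bounded. Hence $\E\int_0^uP_sg(Y_v)dv\to\E\int_0^ug(Y_v)dv$ as $s\downarrow0$. Summing \eqref{tele} over $l$ proves \eqref{kry}. \hfill\qed

\section{Small scales}

In Sections 4--6 the hypotheses of Theorem \ref{thm1} are in force. Constants $C_0$ depend only on $d,q,\varepsilon$. Constants $C$ may also depend on $\Gamma,T$ and on fixed integers, such as the order of a moment or the number of variables. We may assume that $N$ is larger than such a constant, since otherwise \eqref{main} is trivial.

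\medskip

\textbf{1.~}Put $p:=1+\varepsilon$ and fix $r$ with $p<r<\min\{q,1+\frac1{4d}\}$. We may assume that $k_0$ is even, at the cost of a factor $2$ in its norms. We may also assume that it is bounded, since $K$ is. Let $\mathcal M$ be the Hardy-Littlewood maximal operator, and define
$$
k:=\Gamma+\max\{k_0,(\mathcal Mk_0^q)^{1/q}\},\qquad y_s:=(P_sk^r)^{1/r}.
$$
Then $k\ge1$ is even and bounded, and $|K(t,x,y)|\le k(x-y)$.

By the Coifman-Rochberg theorem \cite{CR}, $(\mathcal Mg)^\alpha$ is an $A_1$ weight for $0<\alpha<1$, with constant depending only on $d$ and $\alpha$. Hence $k^r$ and $k$ are weights with constant $C_0$. Kolmogorov's inequality bounds the mean of $(\mathcal Mk_0^q)^{r/q}$ over $B(x,\varrho)$ by $C_0$ times the supremum, over $\varrho'\ge\varrho$, of the power $r/q$ of the mean of $k_0^q$ over $B(x,\varrho')$. Therefore
\begin{equation}
\label{kprop}
\|y_s\|_\infty\le C_0As^{-\frac12}+C,\quad\|y_s\|_\infty^r\le C(1+s^{-\frac d2}),\quad\|k^r*f_t\|_\infty\le C.
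\end{equation}
Moreover, $k\le C$ and $y_s\le C$ outside $B(2)$.

We also need a truncation of $k$. Put
$$
A':=\min\{A,N^{1-\varepsilon}\},\qquad\Lambda:=\begin{cases}N^{1/\varepsilon}&\text{if }A\le N^{1-\varepsilon},\\N&\text{otherwise},\end{cases}\qquad\kappa:=k\wedge\Lambda.
$$
Then $\kappa$ is a weight and $P_s\kappa\le y_s$. By \eqref{kprop}, for $s\le3(T+1)$, the quantity $\sqrt s\|P_s\kappa\|_\infty$ is bounded both by $CA$ and by $C\Lambda^{1-1/d}$. In both cases,
\begin{equation}
\label{kappa}
\|P_s\kappa\|_\infty\le CA's^{-\frac12}\quad(s\le3(T+1)),\qquad\Lambda^{1-p}\le A'/N.
\end{equation}

\textbf{2.~}Put
$$\gamma:=\varepsilon/(d+3)^2,\qquad\sigma:=N^{-\gamma},\qquad R:=\sigma^{-d-2}.$$
Then
\begin{equation}
\label{num}
R^d\sigma^{-d}N^{-\varepsilon}\le\sigma^{d+2}.
\end{equation}
For $L\ge1$, let $m(L)$ be the least integer $m$ with $\gamma(\frac{m-1}4-2-\frac d2)\ge d(L+2)+L$. Put $m_0:=m(1)$. A constant $\eta=\eta(d,q,\varepsilon)>0$ will be chosen in Lemma \ref{lem1}. Define
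\begin{align*}
\Phi_1(t)&:=\eta^{-1}\sup_{0<s\le2\sigma}\sqrt s\,\|y_s*\mu_t\|_\infty,\\
\Phi_2(t)&:=\sigma^{-\frac14}\sup_{0<s\le2\sigma}\sqrt s\,\|P_s\kappa*\mu_t\|_\infty,\\
\Phi_3(t)&:=\sigma^{-d-1}\|P_\sigma(\mu_t-f_t)\|_1.
\end{align*}
These processes are continuous, because $k$ is bounded. Let
$$\tau:=T\wedge\inf\{t\mid\max_l\Phi_l(t)\ge1\}.$$
\textit{From now on the interaction is switched off after $\tau$.} We keep the notation $X$ for the modified process, and write $\beta^i$ for the drift of $X^i$. We will prove that $\Pb(\tau<T)\le C/N$, so this modification changes the law by at most $C/N$.

Let $t<\tau$ and $s\ge2\sigma$. Writing $\mu_t=f_t+(\mu_t-f_t)$, we get from \eqref{kprop} and $\Phi_3(t)\le1$ that $\|P_sk^r*\mu_t\|_\infty\le C$. Since $y_s\le P_sk^r$, it follows that
\begin{equation}
\label{field}
\|y_s*\mu_t\|_\infty\le\eta s^{-\frac12}+C\qquad\text{for all }s>0,\ t<\tau.
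\end{equation}

The measure $\mu_t-f_t$ has total mass zero, and $f_t$ has bounded first moment. Hence
\begin{equation}
\label{tail}
\|P_\sigma(\mu_t-f_t)\|_1\le2\int_{B(R)}|P_\sigma(\mu_t-f_t)|dx+C\sigma^{d+2}.
\end{equation}

Put $W_t:=1+N^{-2}\sum_{i\ne j}k^p(X^i_t-X^j_t)$.

\begin{lemma}
\label{lem1}
If $\eta=\eta(d,q,\varepsilon)$ is small enough, then for all $t,u,t_1\in[0,T]$, $0<s\le1$, $x\in\R^d$, $j\ge1$ and distinct $i_1,\dots,i_{m_0}$,
\begin{gather}
\bigl\|\sup_{v\le u}|X^i_{t+v}-X^i_t|\bigr\|_{L^j(\Pb)}\le C\sqrt u,\label{mod}\\
\E\prod_{a=1}^{m_0}y_s(x-X^{i_a}_t)\le Cs^{-\frac14},\label{prod}\\
\Bigl\|\int_0^\tau W_tdt\Bigr\|_{L^j(\Pb)}\le C,\qquad\E\int_0^{t_1}(t_1-t)^{-\frac12}W_tdt\le C.\label{occ}
\end{gather}
\end{lemma}

\begin{proof}
We apply Proposition \ref{prop1} to pairs of particles, with the weight $k^r(z_1-z_2)$ and $\alpha\in\{\frac1r,\frac pr\}$. We also apply it to $m_0$-tuples, with the weight $\prod_ak^r(x-z_a)$. Choose $\theta_1=\theta_1(d,q,\varepsilon)$ so small that, if each $X^i$ satisfies \eqref{small} with $\theta=\theta_1$, then all these applications are valid and the exponent in \eqref{cmp} is at most $\frac14$.

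Suppose that this is so for some $h$. By \eqref{kry}, \eqref{W} and the subadditivity of $x\mapsto x^\alpha$, for $b\in\{1,p\}$ and $u\le h$,
\begin{equation}
\label{pair}
\E_t\int_t^{t+u}k^b(X^i_v-X^j_v)dv\le C_0u\sum_{s=2^{-l}u,\ l\ge0}(s/u)^{\frac br}y_s^b(X^i_t-X^j_t).
\end{equation}
Take $b=1$ and average over $j\ne i$. On $\{t<\tau\}$ we use \eqref{field} and $r<2$. On $\{t\ge\tau\}$ there is no drift. This gives
$$\E_t\int_t^{t+u}|\beta^i_v|dv\le C_0\eta\sqrt u+Cu.$$
Fix $\eta:=\theta_1/(4C_0)$, and fix $h_0\le1$ with $C\sqrt{h_0}\le\theta_1/4$. If $h\le h_0$, the right-hand side is at most $\frac12\theta_1\sqrt u$. Adding two intervals, we see that \eqref{small} holds with $\theta=\theta_1$ and $2h$ in place of $h$. It holds for very small $h$, because $K$ is bounded. By induction, it holds for $h=h_0$, and $h_0$ does not depend on $\sup|K|$.

Now \eqref{mod} follows from Khasminskii's lemma. Next, iterate \eqref{cmp} over intervals of length $h_0$, from time $t$ back to time $0$. Only the first step produces a factor that depends on $s$. At time $0$ use independence and $\|k^r*f_0\|_\infty\le C$. We obtain \eqref{prod}, and also
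\begin{equation}
\label{pair2}
\E y_s^r(X^i_t-X^j_t)\le Cs^{-\frac14}.
\end{equation}

For $t<\tau$ and $s\le1$, \eqref{kprop} and \eqref{field} give
$$\|y_s^p*\mu_t\|_\infty\le\|y_s\|_\infty^{p-1}\|y_s*\mu_t\|_\infty\le Cs^{-\frac58}.$$
Since $\frac pr>\frac58$, \eqref{pair} with $b=p$ yields $\E_t\int_t^T\one_{v<\tau}W_vdv\le C$. Khasminskii's lemma gives the first bound in \eqref{occ}. By \eqref{pair} and \eqref{pair2}, $\E\int_t^{t+u}W_vdv\le Cu^{3/4}$. A dyadic decomposition of $[0,t_1]$ gives the second bound.
\end{proof}

\begin{lemma}
\label{lem2}
If $c=c(d,q,\varepsilon)$ is small enough, then:

{\rm(\textit{i})} with probability at least $1-C/N$, we have $\Phi_1(t),\Phi_2(t)\le\frac12$ for all $t\le T$;

{\rm(\textit{ii})} for every $L$, $\Pb\bigl(\max\{\Phi_2(0),\Phi_3(0)\}>1\bigr)\le C_LN^{-L}$.
\end{lemma}

\begin{proof}
We use an elementary fact. If $0\le g_i\le g_*$ and $\frac1N\sum_ig_i\ge\lambda\ge2mg_*/N$, then
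$$N^{-m}\sum_{i_1,\dots,i_m\text{ distinct}}g_{i_1}\cdots g_{i_m}\ge(\lambda/2)^m.$$

(\textit{i}) Let $m=m_0$ and $L=1$. Let $\delta_0=\delta_0(d,q,\varepsilon)$ be a small constant, to be fixed below. For $s\le2\sigma$, consider the two choices
$$(g,\lambda)=(y_s,\ \delta_0\eta s^{-\frac12}),\qquad(g,\lambda)=(P_s\kappa,\ \delta_0\sigma^{\frac14}s^{-\frac12}).$$
In both cases $\lambda\ge2m\|g\|_\infty/N$. In the first case this follows from \eqref{kprop} and $A\le cN$, if $c$ is small; this is the only restriction on $c$. In the second case it follows from \eqref{kappa}, since $A'/N\le N^{-\varepsilon}$. Also $\lambda\ge s^{-1/4}/C$. So, by \eqref{prod},
\begin{equation}
\label{pt}
\Pb\bigl(g*\mu_t(x)\ge\lambda\bigr)\le Cs^{\frac{m-1}4}.
\end{equation}

Let $s$ run over the numbers $2^{-l}\sigma$, $l\ge0$. For each $s$, let $t$ run over a grid of mesh $s^2$ in $[0,T]$, and $x$ over a grid of mesh $\sqrt s$ in $B(N^{L+2})$. This grid has at most $CN^{d(L+2)}s^{-2-d/2}$ points. By the choice of $m$, the union of the events in \eqref{pt} has probability at most $CN^{-L}$.

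By \eqref{mod} with large $j$, and by the moment bound on $f_0$, the following also holds outside an event of probability $CN^{-L}$. For every $s$ as above, no particle moves by more than $\sqrt s$ during one step of the time grid. Moreover, all particles stay in $B(N^{L+2}-2)$.

Outside these events, \eqref{W} extends the bound $g*\mu_t(x)<\lambda$ to all $s\le2\sigma$, $t\le T$ and $|x|\le N^{L+2}$, at the cost of a factor $C_0$. Fix $\delta_0:=1/(2C_0)$. For $|x|>N^{L+2}$ we have $\sqrt s\,g*\mu_t(x)\le C\sqrt\sigma$, which is sufficient. This proves (\textit{i}).

(\textit{ii}) At $t=0$, the bound \eqref{prod} holds with any $m$ in place of $m_0$, by independence. For the second choice of $(g,\lambda)$, the condition $\lambda\ge2m\|g\|_\infty/N$ holds for any fixed $m$ and large $N$. So the same argument with $m=m(L)$ bounds $\Phi_2(0)$.

The Marcinkiewicz-Zygmund inequality gives $\|P_\sigma(\mu_0-f_0)(x)\|_{L^j(\Pb)}\le C\sigma^{-d/2}N^{-1/2}$. By \eqref{num} and \eqref{tail}, $\|\Phi_3(0)\|_{L^j(\Pb)}\le C\sigma$ for every $j$. This proves (\textit{ii}).
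\end{proof}

\section{The backward hierarchy}

\textbf{1.~}Fix $n_0\ge1$, times $0\le t_1\le T$ and $t_1<t_2\le t_1+1$, and $\varphi\in C_b(\R^{dn_0})$ with $|\varphi|\le1$. Put
$$H(t,x,y):=K(t,x,y)\one_{k(x-y)\le\Lambda}\one_{t\le t_1},$$
so that $|H|\le\kappa(x-y)$. Write $H_{aa'}:=H(t,x_a,x_{a'})$, and similarly for $K$ and $\bar K$. Let $\mathcal P_{t,s}$, $t\le s\le t_2$, be the propagator of the linearized equation
$$\partial_s\rho=\Delta\rho-\dv(\rho\,H_sf+f\,H_s\rho).$$
The adjoint of its generator is
$$\mathcal L_tg(x)=\Delta g(x)+H_tf(x)\cdot\nabla g(x)+\int H(t,z,x)\cdot\nabla g(z)f_t(z)dz.$$
Define $\psi_n(t,x_1,\dots,x_n)$, $n\ge n_0$, as the mild solutions of
\begin{equation}
\label{hier}
\Bigl(\partial_t+\sum_{a\le n}\mathcal L_t^{(a)}\Bigr)\psi_n=-\sum_{a<n}H_{an}\cdot\nabla_a\psi_{n-1},\qquad t<t_2.
\end{equation}
Here $\mathcal L_t^{(a)}$ acts in $x_a$, $\psi_{n_0-1}:=0$, $\psi_{n_0}(t_2):=\varphi$, and $\psi_n(t_2):=0$ for $n>n_0$.

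Since $H$ is bounded, Picard iteration gives unique solutions. On $[0,t_1]$, the functions $\psi_n$ and $\nabla\psi_n$ are bounded and continuous, and $(\partial_t+\Delta)\psi_n$ is bounded. We have $\psi_{n_0}(t_1)=P_{t_2-t_1}\varphi$ and $\psi_n(t_1)=0$ for $n>n_0$.

\medskip

\textbf{2.~}Consider a tensor product of copies of $\mu_t$ and $f_t$. Expand each $\mu_t$ into its $N$ atoms, and delete the terms in which the same particle occurs twice. We call the result the \textit{off-diagonal product}, and extend this definition multilinearly.

Let $\nu:=\mu_t-f_t$, and let $D_n$ be the off-diagonal product of $n$ copies of $\nu$. For $I\subset\{1,\dots,N\}$, let $D^I_n$ be obtained from $D_n$ by deleting also the terms that contain a particle from $I$.

Give the particles independent colours $\chi(i)$, uniformly distributed in $\{1,\dots,n\}$. A particle cannot have two colours, so
\begin{equation}
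\label{colour}
D^I_n=\E^\chi[\nu_1\otimes\dots\otimes\nu_n],\qquad\nu_a:=\frac nN\sum_{i\notin I,\ \chi(i)=a}\delta_{X^i_t}-f_t.
\end{equation}

\begin{proposition}
\label{prop2}
Let $t\le t_1$, $n\ge n_0$, $|I|\le2$, and put $\xi:=\sigma^{1/4}\log N$. If $\Phi_2(t),\Phi_3(t)\le1$, then for all $x,x'\in\R^d$,
\begin{align}
|\langle\psi_n(t),D_n\rangle|+|\langle\psi_n(t),\delta_x\otimes D^I_{n-1}\rangle|&\le C,\label{T0}\\
|\langle\psi_n(t),\nabla\delta_x\otimes D^I_{n-1}\rangle|&\le C(t_2-t)^{-\frac12}\xi^{n-n_0},\label{T1}\\
|\langle\psi_n(t),\nabla\delta_x\otimes\delta_{x'}\otimes D^I_{n-2}\rangle|&\le C(t_2-t)^{-\frac12}A'k^{p-1}(x-x').\label{T2}
\end{align}
The factors $\delta_x$, $\nabla\delta_x$, $\delta_{x'}$ may occupy any slots. Without the assumption on $\Phi_2,\Phi_3$, the bound \eqref{T0} holds with $CN^n$ in place of $C$. Finally, $|\langle\psi_n(0),f_0^{\otimes n}\rangle|\le C$.
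\end{proposition}

\begin{proof}
Step 1: \textit{Linear bounds.} Put $|\rho|_\kappa:=\|\kappa*|\rho|\|_\infty$, and let $\|\cdot\|$ stand for either $\|\cdot\|_1$ or $|\cdot|_\kappa$. Since $\kappa$ is even,
\begin{equation}
\label{bil}
\|\rho\,H_s\rho'\|_1\le\min\{\|\rho\|_1|\rho'|_\kappa,\ |\rho|_\kappa\|\rho'\|_1\},\qquad|\rho\,H_s\rho'|_\kappa\le|\rho|_\kappa|\rho'|_\kappa.
\end{equation}
Also $|f_s|_\kappa\le C$ and $\|P_u\dv J\|\le Cu^{-1/2}\|J\|$. Duhamel's formula and the singular Gronwall inequality show that
\begin{equation}
\label{lin}
\|P_u\lambda\|\le b\,u^{-\frac12}\ \text{ for all }u\le T+1\quad\Longrightarrow\quad\|\mathcal P_{t,s}\lambda-P_{s-t}\lambda\|\le Cb.
\end{equation}
Define
$$\omega(u):=\bigl(u+(\Lambda N)^{-2}\bigr)^{-\frac12},\qquad[\lambda]:=\sup_{0<u\le T+1}|P_u\lambda|_\kappa/\omega(u).$$
Then \eqref{lin} gives
\begin{equation}
\label{edge}
\begin{gathered}
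|\mathcal P_{t,s}\lambda|_\kappa\le C[\lambda]\,\omega(s-t),\qquad\|\mathcal P_{t,s}\lambda\|_1\le C\|\lambda\|_1,\\
\|\mathcal P_{t,s}\dv J\|\le C(s-t)^{-\frac12}\|J\|.
\end{gathered}
\end{equation}

Step 2: \textit{The size of the leaves.} By \eqref{kappa}, $[\delta_x]\le CA'$. Hence $[\nu_a]\le CA'$ always. Clearly $\|\nu_a\|_1\le C$. We claim that, if $\Phi_2(t),\Phi_3(t)\le1$, then
\begin{equation}
\label{leaf}
\E^\chi[\nu_a]^j\le C\sigma^{j/4}\qquad\text{for every }j.
\end{equation}
For $u\le2\sigma$, use $|\nu_a|\le n\mu_t+f_t$, $\Phi_2(t)\le1$ and $\kappa\le\Lambda$. This gives
$$|P_u\nu_a|_\kappa/\omega(u)\le C(\sigma^{\frac14}+\sigma^{\frac12}+N^{-1}).$$
For $u\ge2\sigma$, \eqref{kprop} gives $|P_u\nu_a|_\kappa\le C\sigma^{-d/2}\|P_\sigma\nu_a\|_1$. Since $\Phi_3(t)\le1$, the mass of $|P_\sigma\nu_a|$ outside $B(R)$ is at most $C\sigma^{d+1}$. At each point, $P_\sigma\nu_a-P_\sigma\nu$ is a sum of independent centred terms, up to an error $C\sigma^{-d/2}/N$. Its $L^j$ norm with respect to $\chi$ is therefore at most $C\sigma^{-d/2}N^{-1/2}$. By \eqref{num}, the $L^j$ norm of $\|P_\sigma\nu_a\|_1$ is at most $C\sigma^{d+1}$. This proves \eqref{leaf}.

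\smallskip

Step 3: \textit{Forests.} Let $\lambda_1,\dots,\lambda_n$ be finite measures, except that one of them may be the divergence of a measure. Put $\rho_a:=\mathcal P_{t,s}\lambda_a$. By \eqref{hier}, for $n>n_0$,
$$
\Bigl\langle\psi_n(t),\bigotimes_{a\le n}\lambda_a\Bigr\rangle=\sum_{a<n}\int_t^{t_1}\bigl\langle\psi_{n-1}(s),\rho_1\otimes\dots\otimes\bigl(-\dv(\rho_aH_s\rho_n)\bigr)\otimes\dots\otimes\rho_{n-1}\bigr\rangle ds,
$$
with the divergence in slot $a$. Iterating, we obtain a sum of at most $C$ terms.

Each term corresponds to a binary forest with leaves $\lambda_1,\dots,\lambda_n$, with $n_0$ trees and with $n-n_0$ vertices. A vertex carries a time $s$. It receives $\rho,\rho'$ from its two children and emits $-\dv(\rho H_s\rho')$. The edges carry the propagators $\mathcal P$. The outputs of the trees at time $t_2$ are paired with $\varphi$, which gives at most the product of their total variations. The times are integrated over a subset of the set on which every vertex is later than its children.

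Mark one leaf in each tree. If a leaf is $\nabla\delta_x$, it must be marked. Estimate the edges on the path from a marked leaf to the root in $\|\cdot\|_1$, and all other edges in $|\cdot|_\kappa$. By \eqref{bil} and \eqref{edge}, the integrand is bounded by a product of scalar factors. We integrate this product over the larger set of times, starting from the leaves, and use
$$
\int_0^u\frac{\omega(v)\,dv}{\sqrt{u-v}\,\sqrt v}\le C\omega(u)\log N,\qquad\int_0^u\frac{\omega(v)\,dv}{\sqrt{u-v}}\le\pi,\qquad\omega(v)\le v^{-\frac12}.
$$
By induction, a subtree without a marked leaf has an output of size $\omega(s-t)$ at time $s$. A subtree with a marked leaf has an output of size $1$ if that leaf is a measure, and $(s-t)^{-1/2}$ if it is $\nabla\delta_x$. Each vertex costs a factor $C\log N$. So the term is at most
\begin{equation}
\label{forest}
C(\log N)^{n-n_0}\prod_{a\text{ unmarked}}[\lambda_a]\prod_{a\text{ marked}}\|\lambda_a\|_1,
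\end{equation}
where $\|\lambda_a\|_1$ is replaced by $(t_2-t)^{-1/2}$ if $\lambda_a=\nabla\delta_x$. There are exactly $n-n_0$ unmarked leaves.

Insert \eqref{colour}, mark the leaf $\delta_x$ or $\nabla\delta_x$, and use \eqref{leaf} and H\"older's inequality. This gives \eqref{T0} and \eqref{T1}. Using $[\nu_a]\le CA'$ instead gives the bound $CN^n$. If all leaves equal $f_0$, then $|\mathcal P_{0,s}f_0|_\kappa\le C$ by \eqref{lin}. In that case $\omega$ can be replaced by a constant, and no logarithm appears.

\smallskip

Step 4: \textit{Proof of \eqref{T2}.} If $\nabla\delta_x$ and $\delta_{x'}$ lie in different trees, mark both and use \eqref{forest}. If they lie in the same tree and $n-n_0\ge2$, then some $\nu_a$ is unmarked. Its factor $\sigma^{1/4}$ absorbs the logarithms, and \eqref{forest} gives $CA'(t_2-t)^{-1/2}$.

It remains to consider a forest whose only vertex joins these two leaves. Let $s=t+u$ be its time. By \eqref{lin},
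$$\|\mathcal P_{t,s}\nabla\delta_x-P_u\nabla\delta_x\|_1\le C,\qquad|\mathcal P_{t,s}\delta_{x'}-P_u\delta_{x'}|_\kappa\le CA'.$$
So, for either order of the children, the flux $\rho H_s\rho'$ has total variation at most
$$Cu^{-\frac12}\bigl(P_{3u}\kappa(x-x')+A'\bigr).$$
We have $P_{3u}\kappa\le C\min\{k,A'u^{-1/2}\}\le Ck^{p-1}(A'u^{-1/2})^{2-p}$. Hence the flux is at most $CA'k^{p-1}(x-x')u^{-(3-p)/2}$. Since $p>1$, integration against $(t_2-s)^{-1/2}$ gives \eqref{T2}.
\end{proof}

\section{Proof of Theorem \ref{thm1}}

Put $\mathcal E:=A'/N+\mathsf e$, so that $N^{-1}\le\mathcal E\le2N^{-\varepsilon}$. Let $n_1:=n_0+\lceil5/\gamma\rceil$. Then $\xi^{n_1-n_0}\le N^{-1}$. Define
$$U(t):=\sum_{n=n_0}^{n_1}\langle\psi_n(t),D_n(t)\rangle,\qquad t\le t_1.$$

\medskip

Step 1: \textit{For $t<\tau\wedge t_1$ we have $dU=d\mathcal N+\mathcal R\,dt$, where $\mathcal N$ is a martingale and}
\begin{equation}
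\label{dU}
|\mathcal R|\le C\mathcal E(t_2-t)^{-\frac12}W_t,\qquad\frac{d\langle\mathcal N\rangle}{dt}\le\frac C{N(t_2-t)}.
\end{equation}

Let $D_n^{a,a'}(\lambda,\lambda')$ be the off-diagonal product with $\lambda,\lambda'$ in the slots $a,a'$, and $\nu$ in the other slots. Apply It\^o's formula in the particle slots, and the equation for $f$ in the others. The regularity of $\psi_n$ suffices: mollify in space and use the fact that $X_t$ has a density. We find that the drift of $\langle\psi_n,D_n\rangle$ equals
\begin{align*}
&\langle(\partial_t+\Delta)\psi_n,D_n\rangle+\frac1N\sum_{a\ne a'}\langle K_{aa'}\cdot\nabla_a\psi_n,D_n^{a,a'}(\mu,\mu)\rangle\\
&+\sum_{a\le n}\Bigl[\langle K_{a,n+1}\cdot\nabla_a\psi_n,D_{n+1}^{a,n+1}(\mu,\mu)\rangle-\langle\bar K_{a,n+1}\cdot\nabla_a\psi_n,D_{n+1}^{a,n+1}(f,f)\rangle\Bigr].
\end{align*}
The sum in the first line collects the forces exerted by particles that already occupy a slot. The forces exerted by the other particles appear in the second line.

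In the second line, replace $K$ and $\bar K$ by $H$, and use
$$\mu\otimes\mu-f\otimes f=\nu\otimes f+f\otimes\nu+\nu\otimes\nu.$$
The first two terms turn $\Delta$ into $\sum_a\mathcal L_t^{(a)}$. For $n<n_1$, the third term cancels against the right-hand side of equation \eqref{hier} for $\psi_{n+1}$. Thus $\mathcal R=\mathcal R_1+\dots+\mathcal R_4$, where
\begin{align*}
\mathcal R_1&=\sum_a\langle H_{a,n_1+1}\cdot\nabla_a\psi_{n_1},D_{n_1+1}\rangle,\\
\mathcal R_2&=\sum_{n,a}\langle(K-H)_{a,n+1}\cdot\nabla_a\psi_n,D_{n+1}^{a,n+1}(\mu,\mu)\rangle,\\
\mathcal R_3&=-\sum_{n,a}\langle(\bar K-H)_{a,n+1}\cdot\nabla_a\psi_n,D_{n+1}^{a,n+1}(f,f)\rangle,\\
\mathcal R_4&=\frac1N\sum_n\sum_{a\ne a'}\langle K_{aa'}\cdot\nabla_a\psi_n,D_n^{a,a'}(\mu,\mu)\rangle.
\end{align*}
In each term, fix the two arguments of the kernel, and let $I$ be the set of particles among them. The remaining slots carry a measure $D^I$. We apply \eqref{T1} to the first three terms and \eqref{T2} to the last. Since $|K-H|\le\Lambda^{1-p}k^p$ and $\|k^p*f_t\|_\infty\le C$, we obtain
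$$
|\mathcal R|\le C(t_2-t)^{-\frac12}\Bigl(\xi^{n_1-n_0}W_t+\Lambda^{1-p}W_t+(\mathsf e+\Lambda^{1-p})+\frac{A'}NW_t\Bigr).
$$
By \eqref{kappa}, this is the first bound in \eqref{dU}. By \eqref{T1} with $I=\{i\}$, the gradient of $U$ in $X^i$ is at most $CN^{-1}(t_2-t)^{-1/2}$. This gives the second bound.

\medskip

Step 2: \textit{For every $j\ge2$,}
\begin{equation}
\label{init}
|\E U(0)|\le C/N,\qquad\|U(0)\|_{L^j(\Pb)}\le CN^{-\frac12}.
\end{equation}

By independence, $\E D_n(0)=c_nf_0^{\otimes n}$, where
$$c_n=\sum_{l=0}^n\binom nl(-1)^{n-l}\frac{N!}{(N-l)!\,N^l}=O(N^{-1}).$$
The last assertion of Proposition \ref{prop2} gives the first bound.

Let $U_i$ be defined as $U(0)$, with $D^{\{i\}}_n$ in place of $D_n$. It does not depend on $X^i_0$. The difference $U(0)-U_i$ is $N^{-1}$ times a sum of terms $\langle\psi_n(0),\delta_{X^i_0}\otimes D^{\{i\}}_{n-1}\rangle$. By \eqref{T0}, its unconditional version, and Lemma \ref{lem2}(\textit{ii}), we have $\|U(0)-U_i\|_{L^j(\Pb)}\le C/N$. So the martingale differences of $U(0)$ along the sequence $X^1_0,\dots,X^N_0$ have $L^j$ norms at most $C/N$. Burkholder's inequality gives the second bound.

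\medskip

Step 3: $\Pb(\tau<T)\le C/N$.

Take $n_0=1$, $t_2=t_1+\sigma/2$ and $\varphi=G_{\sigma/2}(x-\cdot)/G_{\sigma/2}(0)$. By \eqref{dU}, \eqref{init} and \eqref{occ},
$$\|U(t_1\wedge\tau)\|_{L^j(\Pb)}\le C\sigma^{-\frac12}N^{-\varepsilon}.$$
On $\{\tau\ge t_1\}$ we have $U(t_1)=P_\sigma(\mu_{t_1}-f_{t_1})(x)/G_{\sigma/2}(0)$. Integrating over $x\in B(R)$ and using \eqref{num} and \eqref{tail}, we get
$$\|\one_{\tau\ge t_1}\Phi_3(t_1)\|_{L^j(\Pb)}\le C\sigma\qquad\text{for every }j.$$
Hence, outside an event of probability $C/N$, we have $\Phi_3(t_1)\le\frac12$ for all $t_1\in N^{-1}\mathbb Z\cap[0,\tau]$.

By \eqref{mod}, outside another such event, no particle moves by more than $N^{-1/4}$ during one step of this grid. The equation for $f$ gives $\|P_\sigma(f_t-f_{t'})\|_1\le C\sigma^{-1}|t-t'|$. Therefore
$$\Phi_3(\tau)\le\tfrac12+C\sigma^{-d-2}N^{-\frac14}<1.$$
By Lemma \ref{lem2}(\textit{i}), we also have $\Phi_1(\tau),\Phi_2(\tau)\le\frac12$ outside an event of probability $C/N$. These three inequalities force $\tau=T$.

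\medskip

Step 4: \textit{Conclusion.} Now let $n_0$, $\varphi$, $t_2$ be arbitrary. By \eqref{dU}, \eqref{init} and the second bound in \eqref{occ},
$$|\E U(t_1\wedge\tau)|\le C\mathcal E.$$
If $\tau>0$, then $\Phi_2(\tau),\Phi_3(\tau)\le1$. So, by \eqref{T0}, $|U(\tau\wedge t_1)|\le C$ outside the event in Lemma \ref{lem2}(\textit{ii}). On that event $|U(\tau\wedge t_1)|\le CN^{n_1}$. By Step 3, the event $\{\tau<t_1\}$ contributes at most $C/N$ to $\E U(t_1\wedge\tau)$.

On $\{\tau\ge t_1\}$ we have $U(t_1)=\langle P_{t_2-t_1}\varphi,D_{n_0}(t_1)\rangle$. Moreover, $\|D_{n_0}\|_1\le2^{n_0}$ always. Letting $t_2\downarrow t_1$ and taking the supremum over $\varphi$, we obtain
$$\|\E D_{n_0}(t_1)\|_1\le C\mathcal E\qquad\text{for every }n_0\ge1.$$

Finally, expand $\mu_t=f_t+\nu$ in the off-diagonal product of $n$ copies of $\mu_t$. This product equals $f_t^{\otimes n}$ plus $2^n-1$ terms of the form $D_l\otimes f_t^{\otimes(n-l)}$, $l\ge1$, up to permutations of the slots. By exchangeability and Step 3, its expectation differs from $F_n(t)$ by at most $C/N$. This proves \eqref{main}. \hfill\qed

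\section{Proof of Corollary \ref{cor1}}

Fix $N$, which we may assume to be large. Apply the proof of Theorem \ref{thm1} to $K_j:=K\one_{|K|\le j}$, keeping $\bar K=K$. Then $\mathsf e\to0$ as $j\to\infty$. Let $X^{(j)}$ be the corresponding process, with the interaction switched off after $\tau_j$. Let $\mathsf b_j$ be the drift field in $\R^{dN}$ defined by $K_j$. By \eqref{occ},
\begin{equation}
\label{ui}
\sup_j\E\int_0^{\tau_j}\sum_{i\ne l}|K_j(t,X^{(j),i}_t,X^{(j),l}_t)|^pdt<\infty.
\end{equation}
So the laws of $(X^{(j)},B,\tau_j)$ are tight. By Skorokhod's theorem we may assume that a subsequence converges a.s.\,to some $(X,B,\zeta)$. For the right-continuous filtration generated by $(X_t,B_t,t\wedge\zeta)$, the process $B$ is a Brownian motion and $\zeta$ is a stopping time. The bounds $\Pb(\zeta<T)\le C/N$ and \eqref{main} pass to the limit by lower semicontinuity.

It remains to identify the drift. We use Krylov's estimate \cite[Ch.\,2, Sect.\,2]{Kr1}. For an It\^o process $dY=\beta\,dt+\sqrt2\,dB$ in $\R^D$ and $g\ge0$, it gives
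$$\E\int_0^Te^{-\int_0^t|\beta_v|dv}g(t,Y_t)dt\le C(D,T)\|g\|_{L^{D+1}(\R^{D+1})}.$$
Together with \eqref{ui}, this shows that the occupation measures of $(t,X^{(j)}_t)$ are absolutely continuous uniformly in $j$. By Lusin's theorem, for every bounded Borel $g$,
$$\int_0^{t\wedge\tau_j}g(s,X^{(j)}_s)ds\to\int_0^{t\wedge\zeta}g(s,X_s)ds\quad\text{in probability}.$$
In particular, \eqref{ui} holds for $(X,\zeta)$ with $K$ in place of $K_j$. Now take $g=\mathsf b_J$. By \eqref{ui}, replacing $\mathsf b_j$ by $\mathsf b_J$ causes an error $O(J^{1-p})$ in $L^1(\Pb)$, uniformly in $j\ge J$. The same is true for the limit. Letting $j\to\infty$ and then $J\to\infty$, we obtain \eqref{ps} on $[0,\zeta]$. \hfill\qed

\section{Proof of Theorem \ref{thm2}}

We construct a kernel that traps pairs of particles and then moves each trapped pair by a unit distance.

\medskip

Step 1: \textit{The kernel.} Let $f_0$ be the uniform density on $[0,\frac1{4\sqrt d}]^d$. Put
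$$h:=N^{-4},\qquad l:=N^{-\frac52},\qquad a:=N^{-\frac8{2-q}},\qquad\mathsf d(z):={\rm dist}\bigl((z_1,z_2),l\mathbb Z^2\bigr).$$
We call the sets $\{x\mid2j<Nx_2<2j+1\}$, $j\in\mathbb Z$, \textit{slabs}. Let $z=x-y$, and let $\mathbf e_1$ be the first basis vector. If $t\le h$, $|z|\le1$, and $x,y$ lie in the same slab, put
$$
K(t,x,y):=N\Bigl(-4\frac{\nabla\mathsf d(z)}{\mathsf d(z)}\one_{a^2<\mathsf d(z)<a}+\frac{\mathbf e_1}h\one_{\mathsf d(z)<a}\Bigr).
$$
Otherwise put $K:=0$.

Then $K$ is bounded, and $|K|\le k_0(z):=5N\mathsf d^{-1}\one_{\mathsf d<a}\one_{|z|\le1}$. We have
$$\|k_0\|_{L^q}^q\le CN^qa^{2-q}l^{-2}\le CN^{-1}.$$
The mean of $k_0^q$ over a ball of radius $\varrho$ is at most $C(N/\varrho)^q$ if $\varrho\le l$. It is at most $CN^{-1}\min\{1,\varrho^{-d}\}$ if $\varrho\ge l$. So $\|k_0\|_{M_q}\le C_*N$. With $\bar K=0$ we have $\mathsf e\le CN^{-1/2}$. This proves (\textit{i}) and (\textit{ii}).

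\medskip

Step 2: \textit{An isolated pair.} Consider two particles on $[0,h]$ that interact through the formula above, without the restrictions on slabs and on $|z|$. Their difference $Z$ has the generator
$$\mathcal A=2\Delta-8\,\one_{a^2<\mathsf d<a}\,\mathsf d^{-1}\nabla\mathsf d\cdot\nabla.$$
Their midpoint is a Brownian motion plus $h^{-1}\mathbf e_1\int_0^t\one_{\mathsf d(Z_s)<a}ds$.

Define an increasing function $V$ on $[0,l]$ by $V(0)=0$ and
$$V'(\varrho)=\frac{l^2-\varrho^2}{4\varrho}\quad(a\le\varrho\le l),\qquad V'(\varrho)=V'(a)(\varrho/a)^3\quad(\varrho\le a).$$
Then $V\le Cl^2\log N$. The function $\mathcal AV(\mathsf d)$ equals $-1$ on $\{\mathsf d>a\}$, equals $0$ on $\{a^2<\mathsf d<a\}$, and is at most $2l^2$ on $\{\mathsf d<a^2\}$. The kinks on the boundaries of the lattice cells contribute a nonpositive measure, since $V(\mathsf d)$ is locally a minimum of smooth functions there. It\^o's formula, after mollification, gives
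$$\E\int_0^h\one_{\mathsf d(Z_t)\ge a}dt\le Cl^2\log N=o(h).$$
So the midpoint moves by $\mathbf e_1+o(1)$ in probability.

Next, choose $\phi:\R\to\R$ with $|\phi(u)-u|\le l$, $|\phi'|\le C$, $|\phi''|\le C/l$, and $\phi'=0$ within distance $l/4$ of $l\mathbb Z$. Apply It\^o's formula to $\phi$ of each of the first two coordinates of $Z$. The drift of $Z$ does not contribute, and the other coordinates are Brownian. Hence
$$\E\sup_{t\le h}|Z_t-Z_0|\le C(l+\sqrt h+h/l)=O(N^{-\frac32}).$$
Thus, with probability $1-o(1)$, the second coordinate of each particle moves by $o(1/N)$ during $[0,h]$, and each particle is displaced by $\mathbf e_1+o(1)$.

\medskip

Step 3: \textit{The full system.} Let $E$ be the following event. The point $X^1_0$ lies in the middle half of a slab $S$. Exactly one other particle starts in that middle half. All the remaining particles start at distance at least $1/(4N)$ from $S$. Each of these regions has $f_0$-measure of order $1/N$, so $\Pb(E)\ge c_1(d)>0$ for large $N$.

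To enter $S$ before time $h$, one of the remaining particles would have to cross a layer of width $1/(4N)$ in which there is no drift. The probability of this is at most $CNe^{-N^2/C}$. Until it happens, the two particles in $S$ move as the isolated pair of Step 2, for as long as they stay in $S$ and within distance $1$ of each other. Therefore, conditionally on $E$, we have $X^1_h=X^1_0+\mathbf e_1+o(1)$ in probability.

After time $h$ the particles are free. Let $Q$ be the closed ball of radius $\frac12$ centred at $\mathbf e_1$. Since $|X^1_0|\le\frac14$,
$$
\liminf_{N\to\infty}\Pb(X^1_T\in Q)\ge c_1\Pb\bigl(|\sqrt2B_T|<\tfrac15\bigr),\qquad\int_Qf_T\,dx\le\Pb\bigl(|\sqrt2B_T|\ge\tfrac14\bigr).
$$
For small $T$, the first quantity is larger than the second. Since $Q$ is closed, $F_1(T)$ does not converge weakly to $f_T$. \hfill\qed

\end{document}
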